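\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\theoremstyle{definition}
\newtheorem{remark}{\indent Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\case}[1]{\par\medskip\textit{#1}}

\title{A Short Proof of the Rationality of Three-Dimensional
Quotients by Monomial Actions of 2-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $K$ be a field of characteristic not $2$ in which every
element is a square. Kang and Prokhorov proved that $K(x,y,z)^G$ is
rational over $K$ for every monomial action of a finite $2$-group $G$.
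We give a short elementary proof of this theorem. Adjoining roots of
monomials replaces the action by one on a product of three projective
lines, with the same fixed field. Actions of the latter kind are
handled by induction on the order of the group.
\end{abstract}

\section{Introduction}

Let $K$ be a field and $x_1,\ldots,x_n$ be independent variables over
$K$. We call a $K$-automorphism of $K(x_1,\ldots,x_n)$ monomial if it
has the form
\[
x_j\mapsto a_j\,x_1^{m_{1j}}\cdots x_n^{m_{nj}} \qquad (1\le j\le n)
\]
with $a_j\in K^\times$ and $(m_{ij})\in GL_n(\Z)$, and purely monomial
if in addition all the $a_j$ equal $1$. Many cases of Noether's problem
come down to deciding whether the fixed field of a finite group of such
automorphisms is rational, i.e.\ purely transcendental, over $K$. The
next two theorems give the background; our proof uses neither of them.

\begin{theorem}[Hajja \cite{Ha1,Ha2}] \label{t1.1}
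Over an arbitrary field $K$, every monomial action of a finite group on
$K(x,y)$ has a rational fixed field.
\end{theorem}

\begin{theorem}[Hajja, Kang, Hoshi and Rikuna \cite{HK1,HK2,HR}]
\label{t1.2}
Over an arbitrary field $K$, every purely monomial action of a finite
group on $K(x,y,z)$ has a rational fixed field.
\end{theorem}

Once coefficients are allowed in three variables, a hypothesis on $K$
is needed, even for a group of order $2$ \cite{Sa}. The purpose of this
article is to give a simple proof of the following result.

\begin{theorem}[Kang and Prokhorov {\cite[Theorem 1.3]{KP}}]
\label{t1.3}
Assume that
\begin{enumerate}
\item[{\rm (i)}] $\ch K\ne 2$, and
\item[{\rm (ii)}] every element of $K$ is a square in $K$.
\end{enumerate}
Then, for every monomial action of a finite $2$-group $G$ on
$K(x,y,z)$, the field $K(x,y,z)^G$ is rational over $K$.
\end{theorem}

There are two proofs in \cite{KP}. The first computes its way through
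the $36$ conjugacy classes of non-trivial $2$-subgroups of $GL_3(\Z)$
listed in \cite{Ta}. It relies on Theorems \ref{t1.1} and \ref{t1.2}
and on a rationality criterion for conic bundles. The second uses
smooth and singular del Pezzo surfaces and Tsen's Theorem, and covers
only algebraically closed fields of characteristic $0$.

Hoshi, Kitayama and Yamasaki \cite{HKY} (see also \cite{Ya}) later
extended Theorem \ref{t1.3} to all finite groups, again class by class.
The related two-dimensional problems over non-closed fields were
studied by Trepalin \cite{Tr}, using the equivariant minimal model
program in characteristic $0$, and by Hoshi and Kitayama \cite{HoK},
who obtained criteria in terms of norm residue symbols case by case.

Both proofs in \cite{KP} begin by making the group smaller, so that it
embeds in $GL_3(\Z)$. We begin by making the group and the field
larger, so that the three variables separate while the fixed field
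stays the same. This reduces Theorem \ref{t1.3} to the following
statement about actions on $\PP^1\times\PP^1\times\PP^1$.

\begin{theorem} \label{t1.4}
Let $K$ satisfy {\rm (i)} and {\rm (ii)}, and let a finite $2$-group
$G$ act on $K(x,y,z)$ by $K$-automorphisms. Suppose that every element
of $G$ preserves $K(x)$, and either preserves or interchanges $K(y)$
and $K(z)$. Then $K(x,y,z)^G$ is rational over $K$.
\end{theorem}

The closest earlier argument is that of \cite[Section 4]{KP}. From it
we take the plan of dividing repeatedly by a central involution which
acts trivially on $K(x)$, as well as the three normal forms of such an
involution. In \cite{KP} the surface being divided is defined over
$K(x)$. After the variables have been separated, the surface and the
action on it are defined over $K$, and each quotient is given by a
one-line formula. One explicit substitution (Lemma \ref{l3.1}) then
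does the work of Tsen's Theorem. Thus our contribution consists of the
enlargement and of these two simplifications. The resulting proof needs
no list of subgroups, no theory of surfaces and no Brauer groups.
Beyond basic group theory and Galois theory, it quotes only
L\"uroth's Theorem.

The paper is arranged in the following way. Section 2 collects three
standard facts, with proofs. Theorem \ref{t1.4} is proved in Section 3,
and Theorem \ref{t1.3} is deduced from it in Section 4.

Standing Notations. From now on, except in Remark \ref{r4.1}, the field
$K$ satisfies (i) and (ii). Hence every quadratic polynomial over $K$
splits, and if $d$ is a power of $2$, every element of $K^\times$ has
exactly $d$ roots of order $d$ in $K$. Groups act on extensions of $K$
by $K$-automorphisms, and not necessarily faithfully. A coordinate of
$K(t)$ is an element $s$ with $K(s)=K(t)$, i.e.\ a non-constant
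fractional linear function of $t$. We say that an automorphism $\sigma$
scales $s$ if $\sigma(s)=cs$, and inverts $s$ if $\sigma(s)=c/s$, for
some $c\in K^\times$.

\section{Preliminaries}

The first result is a classical form of Hilbert's Theorem 90, known as
the no-name lemma; see, for instance, \cite[Theorem 1]{HK3}.

\begin{theorem} \label{t2.1}
Let a finite group $G$ act on the rational function field $L(v,w)$.
Suppose that $G$ preserves $L$ and $Lv+Lw$, and acts faithfully on $L$.
Then $L(v,w)^G$ is rational over $L^G$.
\end{theorem}

\begin{proof}
Put $V=Lv+Lw$, and let $\ell$ be an $L$-linear form on $V$ which
vanishes on $V^G$. For $f\in V$ and all $a\in L$ we have
\[
\sum_{\sigma\in G}\sigma(a)\,\ell(\sigma(f))
=\ell\Big(\sum_{\sigma\in G}\sigma(af)\Big)=0 .
\]
Distinct automorphisms of $L$ are linearly independent, so $\ell(f)=0$.
Thus $V^G$ spans $V$ over $L$ and contains a basis $v',w'$. Then
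$L(v,w)^G=L(v',w')^G=L^G(v',w')$.
\end{proof}

\begin{lemma} \label{l2.2}
Let a finite $2$-group $H$ act on $K(t)$, and let $A$ be a cyclic
normal subgroup of $H$, possibly trivial. Then $K(t)$ has a coordinate
which is scaled by every element of $A$, and scaled or inverted by
every element of $H$.
\end{lemma}

\begin{proof}
Replace $H$ and $A$ by their images in $PGL_2(K)$. We may assume that
$H\ne\{1\}$. If $A=\{1\}$, replace it by a central subgroup of $H$ of
order $2$. A matrix representing a generator of $A$ has its eigenvalues
in $K$. They are distinct, for otherwise the generator would be
conjugate to a non-trivial translation, whose order is infinite or
equal to the odd prime $\ch K$. So $A$ has exactly two fixed points on
$\PP^1(K)$, and $H$ permutes them because $A$ is normal. Take a
coordinate with its zero at one of these points and its pole at the
other.
\end{proof}

\begin{lemma} \label{l2.3}
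Let a finite $2$-group $G$ act linearly on $M\simeq\Z^n$, where
$1\le n\le 3$. Then there are $e_1,\ldots,e_n\in M$ which generate a
subgroup of $2$-power index, such that $G$ preserves the set
$\{\pm e_1,\ldots,\pm e_n\}$.
\end{lemma}

\begin{proof}
We use induction on $n$. Replace $G$ by the subgroup of $GL(M)$
generated by its image and $-1$. If $G=\{\pm1\}$, as happens when
$n=1$, any basis will do. Assume that $G\ne\{\pm1\}$, and put
$G^+=G\cap SL(M)$.

Suppose that $G$ has a central involution $\tau\ne-1$. The lattices
$M_\pm=\{m\in M:\tau m=\pm m\}$ are $G$-stable, have rank less than
$n$, and satisfy $2M\subset M_+\oplus M_-$. So the induction hypothesis
gives the result. This settles the case $n=3$, because there
$G=\{\pm1\}\times G^+$ and we may take $\tau$ in the center of $G^+$.

Let $n=2$, and give $M\otimes\R$ a $G$-invariant Euclidean metric. If
$G^+=\{\pm1\}$, then $G$ is generated by $-1$ and a reflection, which
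serves as $\tau$. Otherwise the cyclic $2$-group $G^+$ contains a
rotation $\rho$ through a right angle. Let $e_1$ be a shortest non-zero
vector of $M$, and $e_2=\rho e_1$. Every point of the plane is at
distance less than $|e_1|$ from the square lattice $\Z e_1+\Z e_2$, so
this lattice is all of $M$. Its shortest non-zero vectors are
$\pm e_1,\pm e_2$, and $G$ permutes them.
\end{proof}

\section{Proof of Theorem \ref{t1.4}}

We first treat two variables, under a faithfulness assumption.

\begin{lemma} \label{l3.1}
Let a finite $2$-group $H$ act on $K(x,y)$. Suppose that $H$ preserves
both $K(x)$ and $K(y)$, and acts faithfully on $K(x)$. Then
$K(x,y)=K(x,v)$ for some $v$ which is scaled by every element of $H$.
\end{lemma}

\begin{proof}
We are free to change the coordinates of $K(x)$ and $K(y)$. By Lemma
\ref{l2.2} we may assume that every element of $H$ scales or inverts
$x$. The elements which scale $x$ form a normal subgroup $A$ of index
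at most $2$. By faithfulness $A$ embeds in $K^\times$. Hence
$A=\langle\alpha\rangle$ and $\alpha(x)=\zeta x$, where $\zeta$ is a
root of unity of order $|A|$.

Apply Lemma \ref{l2.2} to $K(y)$ with this subgroup $A$. We may then
assume that every element of $H$ scales or inverts $y$, and that
$\alpha$ scales $y$. As $\alpha^{|A|}=1$, we have $\alpha(y)=\zeta^ky$
for some integer $k$.

If all of $H$ scales $y$, take $v=y$. Otherwise some $\sigma\in H$
inverts $y$. Then $\sigma\notin A$, so $H=\langle\alpha,\sigma\rangle$
and $\sigma:(x,y)\mapsto(a/x,b/y)$ with $a,b\in K^\times$. Replacing
$x,y$ by $x/\sqrt a$, $y/\sqrt b$, we get $a=b=1$. Define
\[
v=\frac{y-x^k}{y+x^k}.
\]
Then $\alpha(v)=v$, $\sigma(v)=-v$ and $y=x^k(1+v)/(1-v)$.
\end{proof}

\begin{proof}[\indent Proof of Theorem \ref{t1.4}]
We use induction on $|G|$. Let $N$ be the kernel of the action of $G$
on $K(x)$. Let $H$ be the subgroup, of index at most $2$, which
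preserves both $K(y)$ and $K(z)$.

\case{Case 1.} $N=\{1\}$.

By Lemma \ref{l3.1}, $K(x,y)=K(x,v)$ where $H$ scales $v$. If $H=G$,
the same lemma gives $K(x,z)=K(x,w)$ where $G$ scales $w$. If $H\ne G$,
choose $\sigma\in G\setminus H$ and put $w=\sigma(v)$; then
$K(x,z)=\sigma(K(x,y))=K(x,w)$, and the orbit of the line $Kv$ is
$\{Kv,Kw\}$. In both situations $K(x,y,z)=K(x)(v,w)$ and $G$ preserves
$Kv+Kw$. By Theorem \ref{t2.1} the fixed field is rational over
$K(x)^G$, which is rational over $K$ by L\"uroth's Theorem.

\case{Case 2.} $N\ne\{1\}$.

Being a non-trivial normal subgroup of a $2$-group, $N$ contains an
element $\tau$ of order $2$ which is central in $G$. We will find $u,v$
such that
\begin{equation} \label{eq3.1}
K(y,z)^{\langle\tau\rangle}=K(u,v)
\quad\text{and}\quad
G \text{ preserves the pair } \{K(u),K(v)\}.
\end{equation}
This will finish the proof. Indeed, $\tau$ fixes $x$, so
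$K(x,y,z)^{\langle\tau\rangle}=K(x,u,v)$, and the induction hypothesis
applies to the action of $G/\langle\tau\rangle$ on this field.

If $\tau\in H$, Lemma \ref{l2.2} for the cyclic group
$\langle\tau\rangle$ lets us assume that $\tau(y)=\pm y$ and
$\tau(z)=\pm z$. So there are three possibilities.

\case{Case 2.1.} $\tau\in H$, and $\tau$ fixes at least one of $y,z$.

Take $(u,v)=(y,z)$, $(y^2,z)$ or $(y,z^2)$, according as $\tau$ negates
neither variable, only $y$, or only $z$. These elements generate
$K(y,z)^{\langle\tau\rangle}$. Moreover
$K(u)=K(y)^{\langle\tau\rangle}$ and $K(v)=K(z)^{\langle\tau\rangle}$,
and $G$ preserves this pair of fields because $\tau$ is central.

\case{Case 2.2.} $\tau:(y,z)\mapsto(-y,-z)$.

Define
\[
u=yz,\qquad v=y/z.
\]
Both are fixed by $\tau$, and $K(y,z)=K(u,v)(y)$ with $y^2=uv$. Hence
$K(y,z)^{\langle\tau\rangle}=K(u,v)$.

Let $\sigma\in G$. Then $\sigma(y)$ and $\sigma(z)$ are coordinates of
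$K(y)$ and $K(z)$, in some order, and $\tau$ negates them because it
commutes with $\sigma$. Now a coordinate of $K(t)$ which is negated by
$t\mapsto-t$ has the form $ct^{\pm1}$, since its only zero and its only
pole must be fixed points of $t\mapsto -t$. Therefore $\sigma$ sends
$(y,z)$ to $(ay^{\pm1},bz^{\pm1})$ or to $(az^{\pm1},by^{\pm1})$, with
$a,b\in K^\times$ and independent signs. It follows that $\sigma(u)$
and $\sigma(v)$ are constant multiples of $u^{\pm1}$ and $v^{\pm1}$, in
some order. This proves \eqref{eq3.1}.

\case{Case 2.3.} $\tau\notin H$.

Here $G=H\times\langle\tau\rangle$. By Lemma \ref{l2.2}, choose the
coordinate $y$ so that every element of $H$ scales or inverts it, and
choose $z=\tau(y)$. Then $\tau$ interchanges $y$ and $z$. Define
\[
u=y+z,\qquad v=\frac1y+\frac1z.
\]
Since $u/v=yz$, we have $K(y,z)^{\langle\tau\rangle}=K(u,v)$. An
element of $H$ commutes with $\tau$, so it sends $(y,z)$ to $(cy,cz)$
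or to $(c/y,c/z)$ for some $c\in K^\times$. Accordingly it sends
$(u,v)$ to $(cu,v/c)$ or to $(cv,u/c)$. Again \eqref{eq3.1} holds.
\end{proof}

\begin{remark}
The substitution in Lemma \ref{l3.1} is the familiar one which turns
$t\mapsto1/t$ into a change of sign. It occurs throughout \cite{KP} and
is applied here to $t=y/x^k$. Up to fractional linear changes of
variables, the generators in Case 2.2 are those given by Hashimoto,
Hoshi and Rikuna for the involution $(y,z)\mapsto(1/y,1/z)$; see
\cite[Lemma 2.1]{HoK}.
\end{remark}

\section{Proof of Theorem \ref{t1.3}}

Let a finite $2$-group $G$ act monomially on $F=K(x_1,x_2,x_3)$. We may
assume that the action is faithful. Put $M=\Z^3$, and write
$X^m=x_1^{m_1}x_2^{m_2}x_3^{m_3}$ for $m\in M$, so that $F$ is the
field of fractions of the group algebra $K[M]$. Then
\[
\sigma(X^m)=c_\sigma(m)\,X^{\sigma m}\qquad(\sigma\in G,\ m\in M)
\]
for a linear action of $G$ on $M$ and homomorphisms
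$c_\sigma:M\to K^\times$.

\medskip
Step 1. We enlarge the field. Take $e_1,e_2,e_3$ as in Lemma
\ref{l2.3}, and let $q$ be the index of the subgroup which they
generate. The $2$-group $G$ permutes the three pairs $\{\pm e_i\}$, so
it fixes one of them, say $\{\pm e_1\}$. Define
\[
M'=\Z\,\frac{e_1}{q}+\Z\,\frac{e_2}{q}+\Z\,\frac{e_3}{q}
\ \subset\ M\otimes\Q .
\]
This lattice is $G$-stable and $qM'\subset M\subset M'$. Hence
$d=[M':M]$ is a power of $2$. Let $F'\supset F$ be the field of
fractions of $K[M']$. It is the rational function field
\[
F'=K(x,y,z),\qquad x=X^{e_1/q},\quad y=X^{e_2/q},\quad z=X^{e_3/q}.
\]
Choose also a basis $f_1,f_2,f_3$ of $M'$ and positive integers $d_i$
such that $d_1f_1$, $d_2f_2$, $d_3f_3$ is a basis of $M$. Then
$d=d_1d_2d_3$. The field $F'$ is generated by the $X^{f_i}$, and
$(X^{f_i})^{d_i}\in F$. Thus $[F':F]\le d$.

\medskip
Step 2. We enlarge the group. Let $G'$ be the group of all monomial
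automorphisms of $K(x,y,z)$ whose restriction to $F$ is an element of
$G$. Those which restrict to a given $\sigma\in G$ are the maps
\begin{equation} \label{eq4.1}
X^m\mapsto c(m)\,X^{\sigma m}\qquad(m\in M'),
\end{equation}
where $c:M'\to K^\times$ is a homomorphism extending $c_\sigma$. To
give $c$ is to choose, for each $i$, a $d_i$-th root $c(f_i)$ of
$c_\sigma(d_if_i)$. As each $d_i$ is a power of $2$, there are exactly
$d$ choices in all. So $G'$ is a $2$-group of order $d\,|G|$. Now
$F^G\subset (F')^{G'}$, and
\[
[F':F^G]\le d\,|G|=|G'|=[F':(F')^{G'}].
\]
Therefore $F^G=(F')^{G'}$.

\medskip
Step 3. By \eqref{eq4.1} and the choice of the $e_i$, every element of
$G'$ sends $x$ to a constant multiple of $x^{\pm1}$, and sends $y,z$ to
constant multiples of $y^{\pm1},z^{\pm1}$ in some order. Thus Theorem
\ref{t1.4} applies to $G'$, and $F^G=K(x,y,z)^{G'}$ is rational over
$K$. \qed

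\begin{remark} \label{r4.1}
It is stated in \cite[Section 1]{KP}, with the proof omitted, that
Theorem \ref{t1.3} remains true when $\ch K=2$ and (ii) holds. Our
argument does not cover this case, but it follows at once from Theorem
\ref{t1.2}. Squaring is then bijective on $K^\times$, so
$H^1(G,\Hom(M,K^\times))=0$ for a $2$-group $G$. The coefficients of a
monomial action define a class in this group, and its vanishing means
that the action becomes purely monomial after the variables are
multiplied by suitable constants.
\end{remark}

\end{document}
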